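# Closed-form Bayes factor functions with nearly exponential evidence for true null hypotheses

Claude

*Autonomous unpublished manuscript*

**Known closed-form Bayes factor functions (BFFs) for $z$, $t$, $\chi^2$ and $F$ statistics support a true null hypothesis at a rate that is polynomial in the sample size $n$. We give closed forms for all four tests with rate $\exp(-cn/\log\cdots\log n)$, for any number of logarithms. They remain consistent against every alternative, which is impossible at the rate $\exp(-cn)$. We also determine when one fixed prior on effect size can combine an elementary BFF, consistency and a superpolynomial rate. This happens exactly for $t$ and $F$ statistics with even denominator degrees of freedom. For the $z$ test we list all priors with an elementary BFF.**

A Bayes factor based on a test statistic requires only a prior on a non-centrality parameter [2]. Johnson, Pramanik and Shudde [1] obtained elementary formulas for such Bayes factors under normal moment and gamma priors. They indexed the priors by effect size and called the resulting curves BFFs. Their priors are non-local in the sense of [3]: they vanish at the null value. For a statistic with $k$ numerator degrees of freedom, their Bayes factors decrease like $n^{-k/2-1}$ when the null hypothesis is true.

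Later work has had to choose between a closed form and a fast rate. Datta, Shudde and Johnson [4] found hypergeometric formulas for moment priors of any order $r$, with the polynomial rate $n^{-k/2-r}$. Datta, Guha, Shudde and Johnson [5] reached $\exp(-c\sqrt n)$ with inverse-moment priors, evaluating the Bayes factor by numerical integration. Higher-order inverse-moment priors and related priors give $\exp(-cn^\alpha)$ with $\alpha<1$ [3, 6], again without a closed form.

This article makes three contributions. First, we express Bayes factors as finite sums of derivatives of the Laplace transform of a prior. Choosing this transform, instead of the density, gives elementary formulas with rates faster than all of those above.

Second, we find the rate for a general prior and show that an exponential rate forces inconsistency.

Finally, we prove converses to the theorems of [1]. They show that the cases in which our formulas use a fixed prior are the only cases in which that is possible.

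## 1 Mathematical framework

Let $h$ be a $\chi^2_k$ statistic and $f$ an $F_{k,m}$ statistic, with non-centrality parameter $\lambda$. Put

$$a=\frac k2,\qquad b=\frac m2,\qquad u=\frac\lambda2,\qquad y=\frac h2,\qquad x=\frac{kf}{m+kf}.$$

We refer to the $\chi^2$ test as the case $m=\infty$. Two-sided $z$ and $t$ tests with symmetric priors are the cases $k=1$, with $h=z^2$ and $f=t^2$. The ratios of non-central to central densities are

$$\Lambda(u)=e^{-u}\,{}_0F_1(;a;uy)\quad(\chi^2),\qquad \Lambda(u)=e^{-u}\,{}_1F_1(a+b;a;ux)\quad(F).\tag{1}$$

The Bayes factor $BF_{10}$ is the prior mean of $\Lambda(u)$.

A *fixed prior* has the form $u=\tau W$, where $W>0$ is a random variable whose law does not depend on $\tau$ or $n$. The scale $\tau$, written $\tau^2$ in [1], is proportional to $n$ times a squared effect size. Define

$$L(s)=E\,e^{-sW},\qquad L_j(s)=(-1)^jL^{(j)}(s)=E\,W^je^{-sW}.$$

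We write $(a)_j$ for the rising factorial and $B(\cdot,\cdot)$ for the beta function. All limits in $n$ are taken with $k$ fixed, with $\tau/n$ tending to a positive constant, and with either $m=\infty$ or $m/n$ tending to a positive constant.

"Closed form" has its classical meaning. A function is *elementary* if, near some point of its domain, it lies in a field of meromorphic functions built from the complex rational functions by successively adjoining finitely many algebraic functions, exponentials and logarithms. A BFF is elementary if it is an elementary function of the statistic and $\tau$ jointly. Proofs are collected in the Supplemental Material.

**Theorem 1: $t$ and $F$ tests with even $m$.** *Let $m$ be even and $u=\tau W$. Then $BF_{10}=S_b(x\mid\tau)$, where*

$$S_b(x\mid\tau)=\sum_{j=0}^{b}\binom bj\frac{(\tau x)^j}{(a)_j}\,L_j\big(\tau(1-x)\big).\tag{2}$$

The choice $L(s)=(1+s)^{-a-1}$ gives the priors of [1]. The finite expansion behind (2) is classical for the non-central $F$ distribution [7]. Its use here is that the BFF is elementary whenever $L$ is, even if the prior density is not.

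The other degrees of freedom are handled by a perturbation of the prior that disappears as $n$ grows.

**Theorem 2: the remaining tests.**

*(a) Let $m\ge3$ be odd. Take independent $W$, $D\sim\mathrm{Beta}(b-\frac12,\frac12)$ and $Z\sim N(0,I_k)$, and a unit vector $e$. Put $\lambda=\|\sqrt{2\tau W}\,e+\sqrt{1-D}\,Z\|^2/D$. Then*

$$BF_{10}=\frac{B(a,b)}{B(a,b-\frac12)}\,(1-x)^{-1/2}\,S_{b-1/2}(x\mid\tau).\tag{3}$$

*(b) Let $m=\infty$ and $J=n^2$. Put $p_j=\tau^jL_j(\tau)/j!$ for $j<J$, and $p_J=1-\sum_{j<J}p_j$. With probability $p_j$, draw $u$ from the gamma law with shape $a+1+j$ and rate $1$. Then*

$$BF_{10}=e^{h/4}\sum_{j=0}^J\frac{p_j}{2^{a+1+j}}\sum_{i=0}^{j+1}\binom{j+1}{i}\frac{(h/4)^i}{(a)_i}.\tag{4}$$

*In both cases $u/\tau\to W$ in distribution as $n\to\infty$.*

Formula (4) is a finite mixture of the Bayes factors of [4]. The smoothing in (a) gives up exact non-locality, but it does not change the rate.

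### 1.1 Rates at which evidence accumulates

**Theorem 3: rates.** *Consider any sequence of priors on $u$, and put $\psi_n=-\log E\,e^{-u}$. For all data, $BF_{10}\ge e^{-\psi_n}$. Moreover:*

*(a) If $\psi_n\to\infty$ and $\psi_n=O(n)$, then under the null hypothesis*

$$\log BF_{10}=-\psi_n+O_p(\sqrt{\psi_n}).$$

*(b) Suppose $u/\tau\to W$ in distribution, where $W$ charges every open subinterval of $(0,\infty)$. If the true value is $u_0=\delta n$ with $\delta>0$, then*

$$\log BF_{10}=\log\Lambda(u_0)+o_p(n).$$

*For some $c>0$, this exceeds $cn$ with probability tending to one.*

*(c) Suppose $\psi_n\ge cn$ along a subsequence, with $c>0$. Then for all small $\delta>0$, $BF_{10}\to0$ in probability along that subsequence when the true value is $u_0=\delta n$.*

Part (b) says that the Bayes factor has the same exponent as the likelihood ratio at the true effect. Part (c), a relative of Stein's lemma, says that exponential evidence for true null hypotheses entails accepting some false ones.

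### 1.2 Priors that admit a closed form

Call $W$ *gapless* if $P(W<\varepsilon)>0$ for all $\varepsilon>0$. Call it *flat* if $L(\tau)=O(\tau^{-M})$ for every $M$. By Theorem 3, a fixed prior must be gapless to be consistent against all alternatives, and flat to have a superpolynomial null rate.

**Theorem 4: dichotomy.** *Fix $k\ge1$ and $m\in\{1,2,\dots,\infty\}$. There is a flat, gapless fixed prior with an elementary BFF if and only if $m$ is finite and even. If $m$ is odd and $W$ is flat, the Bayes factor is not an elementary function of $f$ for even a single $\tau>0$.*

For the $z$ test we can list all solutions, without assuming symmetry.

**Theorem 5: $z$ test.** *Let $z\sim N(\sqrt\tau\,\omega,1)$. Test $\omega=0$ against $\omega\sim\Pi$, where $\Pi$ is any probability measure on $\mathbb R$. The BFF is elementary if and only if $\Pi$ is the sum of finitely many point masses and a density on $\mathbb R$, possibly zero, of the form*

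$$\sum_{j=1}^N P_j(\omega)\exp(\alpha_j\omega^2+\beta_j\omega),$$

*with complex polynomials $P_j$ and complex numbers $\alpha_j,\beta_j$.*

The prior in Theorem 1 of [1] is a one-term example, with $P_1$ proportional to $\omega^2$.

## 2 Applications

### 2.1 Inverse-moment and stable priors

The priors of [5] correspond to an inverse gamma variable $W$ with shape $\nu/2$. The recommended values are $\nu=1$ and $\nu=9$. With scale $1/4$ and $\sigma=\sqrt s$, the two Laplace transforms are

$$e^{-\sigma}\qquad\text{and}\qquad e^{-\sigma}\Big(1+\sigma+\tfrac37\sigma^2+\tfrac2{21}\sigma^3+\tfrac1{105}\sigma^4\Big).$$

For even $m$, formula (2) therefore evaluates these Bayes factors exactly. For odd $m$, and for $z$ and $\chi^2$ tests, Theorem 4 shows that their BFFs are not elementary. In every case, Theorem 3(a) sharpens the null rate of [5] to $\log BF_{10}=-\sqrt\tau+O_p(n^{1/4})$.

The positive stable law $L(s)=\exp(-s^\alpha)$, $0<\alpha<1$, has null rate $\exp\{-(1+o_p(1))\tau^\alpha\}$. For even $m$, formula (2) becomes

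$$BF_{10}=e^{-v}\sum_{j=0}^b\binom bj\frac{(kf/m)^j}{(a)_j}\,Q_j(v),\qquad v=\Big(\frac{\tau}{1+kf/m}\Big)^{\alpha},$$

where $Q_0=1$ and $Q_{j+1}(v)=(j+\alpha v)Q_j(v)-\alpha vQ_j'(v)$.

### 2.2 Priors with nearly exponential rates

Let $\ell_1(s)=\log(1+s)$ and $\ell_{i+1}(s)=\log(1+\ell_i(s))$.

**Corollary.** *For every $i\ge1$,*

$$L(s)=\exp\Big(1-\sqrt s-\frac{s}{\ell_i(s)}\Big)\tag{5}$$

*is the Laplace transform of a continuous density that is positive on $(0,\infty)$ and vanishes at $0$. With this $L$, the BFFs (2), (3) and (4) are elementary and have the following properties.*

1. *Under the null hypothesis, $\log BF_{10}=-(\kappa+o_p(1))\,\tau/\ell_i(\tau)$. Here $\kappa=1$ for $t$ and $F$ tests, and $\kappa=\frac12$ for $z$ and $\chi^2$ tests.*
2. *Under every alternative $u_0=\delta n$, they grow exponentially, with the exponent of the true likelihood ratio.*
3. *For fixed $n$, they tend to infinity as the statistic does.*

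Property 3 is information consistency [8]. The $t$ and $F$ Bayes factors of [1] lack it, since they are bounded in the statistic. As in [1], $\tau$ can be chosen to place a mode of $\tau W$ at a hypothesized effect, and BFFs from independent studies can be multiplied.

## 3 Discussion

The corollary replaces the polynomial rates of earlier closed forms by rates within an iterated logarithm of the unattainable exponent $n$. The price is that the number of terms grows with the sample size. Theorem 4 shows that, outside the case of even $m$, some perturbation like that in Theorem 2 is necessary.

The family (5) is also best possible among fixed priors whose transform is a real logarithmico-exponential function in Hardy's sense. If $W$ is gapless, then $\tau/(-\log L(\tau))\to\infty$. Every such function that tends to infinity eventually exceeds some $\ell_i$ [10]. We do not prove this last optimality statement for transforms that use complex exponentials. Theorems 4 and 5 have no such restriction.

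## 4 Supplemental Material

### 4.1 Proofs of Theorems 1–3 and the corollary

*Proof of Theorem 1.* Kummer's transformation gives

$$\Lambda(u)=e^{-u(1-x)}\,{}_1F_1(-b;a;-ux)=e^{-u(1-x)}\sum_{j=0}^b\binom bj\frac{(ux)^j}{(a)_j}.$$

Put $u=\tau W$ and take expectations. ∎

*Proof of Theorem 2.* (a) Write $x=X_1/(X_1+X_2)$, with $X_1\sim\chi^2_k(\lambda)$ and an independent $X_2\sim\chi_m^2$. With an independent $Z'\sim N(0,I_k)$, we may take

$$DX_1=\big\|\sqrt{2\tau W}\,e+\sqrt{1-D}\,Z+\sqrt D\,Z'\big\|^2.$$

Given $W$, this has law $\chi^2_k(2\tau W)$ and is independent of $(D,X_2)$. Also $DX_2\sim\chi^2_{m-1}$. So $x$ has the same marginal law as in Theorem 1 with $m-1$ in place of $m$. Its density is $S_{b-1/2}$ times the $\mathrm{Beta}(a,b-\frac12)$ density. Dividing by the null density $\mathrm{Beta}(a,b)$ gives (3). Since $D\to1$ in probability, $u/\tau\to W$.

(b) If $u$ is gamma with integer-shifted shape $a+r$ and rate $1$, termwise integration and Kummer's transformation give

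$$E\Lambda(u)=2^{-a-r}\,{}_1F_1(a+r;a;h/4)=2^{-a-r}e^{h/4}\,{}_1F_1(-r;a;-h/4).$$

Taking $r=j+1$ and averaging gives (4). The $p_j$ are the law of $\min(N,J)$, where $N$ is Poisson with mean $\tau W$ given $W$. Since $N/\tau\to W$ and $J/\tau\to\infty$, the law of large numbers gives $u/\tau\to W$. ∎

*Proof of Theorem 3.* The series in (1) are at least $1$, so $BF_{10}\ge e^{-\psi_n}$. For $0<\varepsilon<1$, since $a\ge\frac12$,

$${}_0F_1(;a;uy)\le\cosh(2\sqrt{uy})\le e^{\varepsilon u+y/\varepsilon}.$$

Also ${}_1F_1(a+b;a;ux)=E\,{}_0F_1(;a;uxG)$, where $G$ is gamma with shape $a+b$ and rate $1$. Jensen's inequality gives $Ee^{-(1-\varepsilon)u}\le e^{-(1-\varepsilon)\psi_n}$. Hence

$$\log BF_{10}\le-(1-\varepsilon)\psi_n+\begin{cases}y/\varepsilon&(\chi^2),\\ -(a+b)\log(1-x/\varepsilon)&(F,\ x<\varepsilon).\end{cases}\tag{6}$$

(a) Under the null hypothesis, $y$ and $(a+b)x$ have mean $a$. Take $\varepsilon=\psi_n^{-1/2}$. Then $x/\varepsilon=O_p(n^{-1/2})$, and the last term of (6) is $O_p(\sqrt{\psi_n})$.

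(b) The function $e^u\Lambda(u)$ is increasing. So for every $\varepsilon>0$,

$$BF_{10}\ge e^{-\varepsilon\tau}\,P(u_0\le u\le u_0+\varepsilon\tau)\,\Lambda(u_0),$$

and the prior probability here stays bounded away from zero. In the other direction, $BF_{10}/\Lambda(u_0)$ has mean $1$ under the true law $P_1$, so it is $O_p(1)$. This proves the expansion.

Under $P_1$, we have $y/n\to\delta$ and $x\to\delta/(\delta+\beta)$, where $\beta=\lim b/n$. Let $A$ be the event that $y/n$, respectively $x$, exceeds half its limit. Then $P_1(A)\to1$. A Chernoff bound under the null law gives $P_0(A)\le e^{-3cn}$ for some $c>0$ and all large $n$. Thus

$$P_1\big(A,\ \Lambda(u_0)\le e^{2cn}\big)\le e^{2cn}P_0(A)\to0.$$

(c) Take $\varepsilon=\frac12$ in (6) and use the limits just stated. The last term, divided by $n$, converges in probability to a number that tends to $0$ with $\delta$. For small $\delta$ this number is below $c/2$. ∎

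*Proof of the corollary.* We use three facts from [9, Chapters 5–7].

- The function $\log(1+s)$ is a complete Bernstein function.
- Complete Bernstein functions are closed under composition and under $g\mapsto s/g(s)$.
- A Bernstein function that vanishes at $0$ is minus the logarithm of the Laplace transform of a nonnegative random variable.

Hence $\exp(1-s/\ell_i(s))$ is the transform of some $V\ge0$. Its exponent is $o(s)$ at infinity, so $0$ lies in the support of $V$. Let $S$ be independent of $V$, with density $(4\pi)^{-1/2}w^{-3/2}e^{-1/(4w)}$ and transform $e^{-\sqrt s}$. Then $W=S+V$ has transform (5) and a density with the stated properties.

The quantity $e^{-\psi_n}$ is the Bayes factor at the statistic $0$. It equals $L(\tau)$ in (2) and $(1+o(1))L(\tau)$ in (3). In (4) it equals

$$2^{-a-1}E\,2^{-\min(N,J)}=2^{-a-1}\big(L(\tau/2)+O(2^{-n^2})\big).$$

Properties 1 and 2 now follow from Theorem 3. Since $EW=\infty$, the term $j=1$ in (2) tends to infinity as $x\to1$. This gives property 3 for (2) and (3). For (4) it is immediate. ∎

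### 4.2 Lemmas on elementary functions

Differential fields have characteristic zero and one or two commuting derivations. A *pair* $(\eta,\xi)$ has $\xi\ne0$ and $\partial\xi=\xi\,\partial\eta$ for every derivation $\partial$. We then call $\eta$ a logarithm of $\xi$.

A *tower* over a field $K$ is a chain $\overline K=K_0\subset\dots\subset K_n$ with $K_i=\overline{K_{i-1}(\eta_i,\xi_i)}$, where $(\eta_i,\xi_i)$ is a pair with one member in $K_{i-1}$. Bars denote algebraic closure. We write $K\langle g\rangle$ for the differential field generated by $g$.

We use four published results.

**(F1)** [11; 12, Theorem 1 and Proposition 4]. Let $\mathfrak A$ be an algebraically closed differential field with constants $\mathbb C$. Take $n$ pairs $(\eta_i,\xi_i)$ in an extension with the same constants, and suppose they generate a field of transcendence degree less than $n$ over $\mathfrak A$. Then there are $\mathbb Q$-independent $\gamma_j\in\mathbb C$ and integers $n_{ij}$, not all zero, such that every $\prod_i\xi_i^{n_{ij}}$ lies in $\mathfrak A$, as does $\sum_{i,j}\gamma_jn_{ij}\eta_i$.

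**(F2)** [13]. Such a field $\mathfrak A$ has a differential closure with the same constants. Every finite system of differential equations and inequations over $\mathfrak A$ that is solvable in some extension is solvable in this closure.

**(F3)** [15, Corollary 6.3.10]. Call a valuation $v$ with residue characteristic zero *monotone* if $v(G')\ge v(G)$ for all $G$. Every extension of a monotone valuation to an algebraic extension is monotone.

**(F4)** [16]. If $G\not\equiv0$ is meromorphic of finite order in the unit disc, then for some $M$ we have $|G'/G|\le(1-|w|)^{-M}$ whenever $|w|$ lies outside a set of finite measure for $dr/(1-r)$.

Say that $\mathfrak A$ has *property* (S) if the following holds. Whenever $\sum_j\gamma_j\,\partial Q_j/Q_j=\partial G$ for all $\partial$, with $Q_j,G\in\mathfrak A$ and $\mathbb Q$-independent $\gamma_j\in\mathbb C$, each $Q_j$ has a logarithm in $\mathfrak A$.

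**Lemma 1.** *Let $\mathfrak A$ be algebraically closed, with constants $\mathbb C$ and property (S). Let $E\supset\mathbb C$ be a differential subfield and let $g\in\mathfrak A$. Suppose that, in some extension of $E\langle g\rangle$, the element $g$ lies in a tower over $E$ with constants adjoined. Then $g$ lies in a tower over $E$ contained in $\mathfrak A$.*

*Proof.* Embed the given extension and $\mathfrak A$ in a common extension of $E\langle g\rangle$. The existence of the tower is expressed by finitely many equations and inequations, with the new constants among the unknowns. By (F2), we may take the tower in the differential closure of $\mathfrak A$, with no new constants.

Let $K$ be the union of all towers over $E$ inside $\mathfrak A$. It is an algebraically closed differential field. A pair in $\mathfrak A$ with one member in $K$ has both members in $K$.

Suppose $g\notin K$. Choose a tower $K=K_0\subset\dots\subset K_n$ in the differential closure with $K_n\cap\mathfrak A\ne K$ and $n$ minimal. Each step has transcendence degree one, and $K_{n-1}\cap\mathfrak A=K$. Since $K_n\cap\mathfrak A$ contains an element transcendental over $K$, (F1) applies.

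Put $Q_j=\prod_i\xi_i^{n_{ij}}\in\mathfrak A$ and $\zeta_j=\sum_in_{ij}\eta_i$. By (S), each $\zeta_j$ lies in $\mathfrak A$. Choose $n_{ij}\ne0$ with $i$ maximal. One of $\zeta_j,Q_j$ lies in $K_{i-1}\cap\mathfrak A=K$, so both do. Then $\eta_i$ and $\xi_i$ both lie in $K_{i-1}$, a contradiction. ∎

We apply this on two domains $X$. The first is the unit disc, with coordinate $w$ and $\rho=1/(1-|w|)$. The second is $\mathbb C\times\Delta$, for a disc $\Delta$, with coordinates $(r,t)$ and $\rho=1+|r|$.

A holomorphic function $G$ on $X$ has *finite order* if $\log|G|\le C\rho^M$ for some $C$ and $M$, locally uniformly in $t$ in the second case. These functions form a differential ring. Let $\mathcal F$ be its fraction field and $\mathfrak A_X=\overline{\mathcal F}$.

**Lemma 2.** *The field $\mathfrak A_X$ has property (S). For every pair $(\eta,\xi)$ in $\mathfrak A_X$, the element $\eta$ is a root of a monic polynomial with holomorphic coefficients. These coefficients are $O(\rho^M)$ for some $M$ on the disc, and are polynomials in $r$ on $\mathbb C\times\Delta$.*

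*Proof.* Take $Q_j$ and $G$ as in (S). They generate an extension of $\mathcal F$ of some degree $d$. Its $d$ branches form an unramified covering of $X\setminus Z$, for an analytic hypersurface $Z$ off which $G$ and all $Q_j^{\pm1}$ are holomorphic.

Integrating the relation around a loop in the covering gives $\sum_j\gamma_jN_j=0$, where $N_j$ is the winding number of $Q_j$. So every $N_j$ is zero. Thus $Q=Q_j$ has a single-valued logarithm $\zeta$ on the covering, and $Q$ has neither zeros nor poles above the smooth points of $Z$. By Riemann's extension theorems, the elementary symmetric functions of the branches of $Q$ and of $\zeta$ are holomorphic on $X$.

Those of $Q$ lie in $\mathcal F$. A holomorphic quotient of one-variable functions of finite order again has finite order, by Nevanlinna's first main theorem. Hence $\operatorname{Re}\zeta\le C\rho^M$ on all branches. This holds on the disc, and on each line $t=\text{const}$ apart from countably many, with $C$ and $M$ depending on the line.

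We need a Borel–Carathéodory estimate for $d$-valued functions. There are $\delta>0$ and $C_d$ with the following property:

> If all branches satisfy $\operatorname{Re}\zeta\le A$ on a disc of radius $R$, and $|\zeta|\le A$ at its center, then $|\zeta|\le C_dA$ on the concentric disc of radius $\delta R$.

To see this, put $\varphi=\zeta/(2\kappa A-\zeta)$ with $\kappa\ge1$. Then $|\varphi|\le1$ on the disc and $|\varphi|\le1/\kappa$ at the center. By Schwarz's lemma, the symmetric functions of $\varphi$ are at most $2^d/\kappa+2^{d+1}\delta$ on the smaller disc. For $\kappa$ large and $\delta$ small in terms of $d$, this forces $|\varphi|\le\frac12$. Thus $|\zeta|\le2\kappa A$.

In the unit disc, a point $w$ is reached from $0$ by $O(1+\log\rho(w))$ such steps along the radius. Each step multiplies the bound by $C_d$, so $\zeta$ is bounded by a power of $\rho$.

On a line $t=\text{const}$, one step suffices, so the symmetric functions of $\zeta$ are polynomials in $r$. A single degree bound holds for uncountably many $t$, and hence for all $t$.

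In both cases $\zeta$ is algebraic over $\mathcal F$, which proves (S). The assertion about pairs is the case $Q=\xi$, $G=\eta$. ∎

The residue field $\operatorname{res}F$ of a monotone valuation inherits the derivation. The next lemma shows that it also inherits a tower.

**Lemma 3.** *Let $F\supset\mathbb C(q)$ have one derivation, with $q'=1$. Let $v$ be a monotone valuation of finite rank on $F$ that is trivial on $\mathbb C(q)$. Suppose $F$ is the top of a tower over the field generated by $q$ and the constants of $F$, with all $v(\eta_i)\ge0$. Then $\operatorname{res}F$ is the top of a tower over the field generated by $q$ and its own constants.*

*Proof.* Let $\mathcal V$ be the $\mathbb Q$-span of the residues of the $\eta_i$. It suffices to treat rank one, and to show that the first members of the new pairs lie in $\mathcal V$. In higher rank, apply this case to the rank-one coarsening of $v$. On its residue field, $v$ induces a monotone valuation of smaller rank that is trivial on $\mathbb C(q)$ and nonnegative on $\mathcal V$, so induction applies.

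Let $\Omega$ be the completion of $F$. It is algebraically closed and monotone, and $\operatorname{res}\Omega=\operatorname{res}F$. Let $C'$ be its field of constants. Choose a subfield $C_0$ of $C'$ that contains $\mathbb C$ and maps isomorphically onto $\operatorname{res}C'$. When $v(\epsilon)>0$, the power series $\operatorname{Exp}\epsilon$ and $\operatorname{Log}(1+\epsilon)$ converge and have their usual derivatives.

Call a closed, algebraically closed differential subfield $H\supset C'(q)$ of $\Omega$ *good* if it has a differential subfield $\mathbf k$ with these properties:

- The residue map sends $\mathbf k$ isomorphically onto $\operatorname{res}H$.
- The field $\mathbf k$ is the top of a tower over $C_0(q)$ whose first members have residues in $\mathcal V$.
- Every value of $H$ equals $v(\mathfrak m)$ for a pair $(\mu,\mathfrak m)$ in $H$ with $\mu\in\mathbf k$ and $\operatorname{res}\mu\in\mathcal V$.

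The residue of $q$ is not constant, so it is transcendental over $\operatorname{res}C'$. Hence the closure of $\overline{C'(q)}$ is good, with $\mathbf k=\overline{C_0(q)}$ and the pairs $(0,c)$, $c\in C'$.

Let $H$ be good and contain one member of $(\eta_i,\xi_i)$. We define $Y$ so that $H(Y)$ contains both, and show that the closure $H^+$ of $\overline{H(Y)}$ is good.

Suppose first that $\eta_i\in H$. Write $\eta_i=\eta_0+\epsilon$ with $\eta_0\in\mathbf k$ and $v(\epsilon)>0$. Put $Y=\xi_i/\operatorname{Exp}\epsilon$, so that $(\eta_0,Y)$ is a pair. If $v(Y)$ is outside the divisible group $v(H^\times)$, then $H^+$ has the same residue field as $H$. It is good, using the pairs $(\mu+s\eta_0,\mathfrak mY^s)$ with $s\in\mathbb Q$. Otherwise, divide $Y$ by a suitable $\mathfrak m$. Then $v(Y)=0$ and $(\eta_0-\mu,Y)$ is a pair.

Suppose instead that $\xi_i\in H$. Write $\xi_i=\mathfrak m\,g_0(1+\epsilon)$ with $g_0\in\mathbf k$ and $v(\epsilon)>0$. Put $Y=\eta_i-\mu-\operatorname{Log}(1+\epsilon)$. Then $(Y,g_0)$ is a pair, $v(Y)\ge0$, and $\operatorname{res}Y\in\mathcal V$.

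In both remaining cases, $Y$ is a member of a pair whose other member lies in $\mathbf k$. If $\operatorname{res}Y\in\operatorname{res}H$, its lift $Y_0\in\mathbf k$ satisfies the same differential equation as $Y$. Then $Y/Y_0$ or $Y-Y_0$ is constant, so $Y\in H$. If not, $\operatorname{res}Y$ is transcendental over $\operatorname{res}H$, and $v$ is the Gauss valuation on $H(Y)$. Then $H^+$ is good, with $\overline{\mathbf k(Y)}$ in place of $\mathbf k$.

After finitely many steps we reach a good $H\supset F$, and then $\operatorname{res}F\cong\mathbf k$. ∎

The use of a divergent series to rule out a closed form goes back to [14], which treats real functions definable from the exponential and restricted analytic functions. The next lemma is a version that allows complex exponentials.

**Lemma 4.** *Let $g$ be elementary, holomorphic and of finite order in the unit disc. Suppose that, as a function of $q=1-w$, it extends to a $C^\infty$ function on $[0,1]$. Then its Taylor series $\hat g$ at $q=0$ has positive radius of convergence.*

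*Proof.* By Lemmas 1 and 2, $g$ lies in the top $F$ of a tower over $\mathbb C(q)$ inside $\mathfrak A_X$.

Choose an ultrafilter on $(0,1)$ that contains the complement of every set of finite measure for $dw/(1-w)$. Consider the functions $G\in\mathcal F$ that satisfy $|G(w)|\le(1-w)^{-M}$, for some $M$, on a set in the ultrafilter. They form a valuation ring. Its valuation is trivial on $\mathbb C(q)$ and is monotone by (F4).

Extend this valuation to $\mathfrak A_X$. It stays monotone by (F3), and $v(\eta_i)\ge0$ by Lemma 2. On $F$ it has finite rank, because $F$ has finite transcendence degree over $\mathbb C(q)$. So Lemma 3 applies.

For a differential polynomial $P$ over $\mathbb C(q)$, the function $P(g)$ has the asymptotic expansion $P(\hat g)$. Thus $P(g)$ has residue zero exactly when $P(\hat g)=0$. It follows that $\mathbb C(q)\langle\hat g\rangle$ embeds in $\operatorname{res}F$.

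The field of formal Puiseux series in $q$ has property (S). Indeed, the coefficient of $q^{-1}$ in the relation gives $\sum_j\gamma_j\operatorname{ord}Q_j=0$, so every $Q_j$ has order zero and has a logarithm. By Lemma 1, $\hat g$ lies in a tower over $\mathbb C(q)$ consisting of formal Puiseux series.

The convergent Puiseux series form an algebraically closed field. If one member of a pair of Puiseux series converges, so does the other. Hence the whole tower consists of convergent series. ∎

**Lemma 5.** *Let $U$ be elementary, holomorphic and of finite order on $\mathbb C\times\Delta$, and suppose*

$$U_t=U_{rr}+\frac{k-1}{r}U_r.\tag{7}$$

*Then, on some open set, $U$ is a finite sum of terms*

$$P(r,t)\,e^{\beta r+\beta^2t}\qquad\text{and}\qquad (t+c)^{-a}\,\tilde P(r,t+c)\exp\Big(-\frac{(r-\mu)^2}{4(t+c)}\Big),\tag{8}$$

*with $\beta,c,\mu\in\mathbb C$. Here $P$ and $\tilde P$ are Laurent polynomials, and $P$ has no negative powers of $t$. If $k=1$, no negative powers of $r$ occur.*

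*Proof.* Let $\mathcal C$ be the field of elements of $\mathfrak A_X$ killed by $\partial_r$. It is algebraically closed. Put $K_0=\overline{\mathcal C(r)}$. By Lemmas 1 and 2, $U$ lies in a tower over $K_0$ in which every $\eta_i$ is integral over $\mathcal C[r]$. So $K_i=\overline{K_0(\xi_1,\dots,\xi_i)}$, and we may take the $\xi_i$ algebraically independent over $K_0$.

We use the following local fact. Let $V$ be a Puiseux series in $\varphi$ over a differential field $K$. Suppose that $\varphi_r,\varphi_t\in K[[\varphi]]$ and that $\varphi_r$ has nonzero constant term. If

$$V_{rr}+A_1V_r-V_t+A_0V=0\qquad\text{with } A_0,A_1\in K[[\varphi]],\tag{9}$$

then $V\in K[[\varphi]]$. Otherwise, let $V_\nu\varphi^\nu$ be the first term with $\nu\notin\{0,1,2,\dots\}$. The coefficient of $\varphi^{\nu-2}$ in (9) is $\nu(\nu-1)V_\nu$ times the square of the constant term of $\varphi_r$, which is nonzero.

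*Step 1: separating the exponentials.* Suppose $V\in K_i$, and that $V$ times a product of rational powers of $\xi_{i+1},\dots,\xi_n$ solves (7). Then $V$ satisfies (9) with $A_0,A_1\in K_0$.

Regard $V$ as an algebraic function of $\xi_i$ over $K_{i-1}$. Expand it in $\varphi=\xi_i-c$, where $0\ne c\in K_{i-1}$. The constant term of $\varphi_r$ is $c\,\partial_r\eta_i-c_r$. It is nonzero, since otherwise $\xi_i/c\in\mathcal C$.

By the local fact, $V$ has no poles or branch points except at $\xi_i=0$ and $\xi_i=\infty$. Hence it is a Laurent polynomial in a root of $\xi_i$. The operator in (9) preserves each line $K_{i-1}\xi_i^\nu$, so each term of this polynomial satisfies (9).

Descending on $i$, we write $U$ as a finite sum of solutions $A\xi$ of (7). Here $0\ne A\in K_0$, and $(\eta,\xi)$ is a pair with $\eta$ integral over $\mathcal C[r]$.

*Step 2: $A$ and $\eta$ are rational in $r$.* Expand both in Puiseux series at $r=c\in\mathcal C$. Write $\eta=\eta_0+\epsilon$, with $\eta_0\in\mathcal C$ and $\epsilon$ of positive order. The series $V=A\operatorname{Exp}\epsilon$ satisfies

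$$V_t+\eta_0'V=V_{rr}+\frac{k-1}rV_r.$$

If $c\ne0$ or $k=1$, then $V$ is a power series by the local fact. If $c=0$, a first non-integer exponent $\nu$ would satisfy $\nu(\nu+k-2)=0$, which is impossible. In either case $V$ is fixed by every automorphism $\sigma$ that permutes the roots of $r-c$.

Put $Q=\sigma A/A$ and $R=\epsilon-\sigma\epsilon$. These are algebraic functions of $r$ with $dQ/Q=dR$. The left side has at most simple poles, whereas a pole of $R$ would give a multiple pole on the right. So $R$ is independent of $r$, and $R=0$ because it has no constant term. Then $Q=\operatorname{Exp}R=1$.

Thus $A$ and $\eta$ are unramified at all finite points, and so they are rational in $r$. Therefore $\eta\in\mathcal C[r]$ and $A\in\mathcal C[r,1/r]$, with $A\in\mathcal C[r]$ if $k=1$.

*Step 3: solving for the coefficients.* On a small open set these objects are holomorphic functions, and $\xi$ is a constant multiple of $e^\eta$. Absorb into $A$ the factor that depends on $t$ alone. Comparing the highest powers of $r$ in (7) gives

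$$\eta=\alpha r^2+\beta r,\qquad\alpha'=4\alpha^2,\qquad\beta'=4\alpha\beta.$$

If $\alpha=0$, then $\beta$ is constant. The coefficients of $A=\sum_jA_j(t)r^j$ satisfy

$$A_j'=\beta^2A_j+\beta(2j+k+1)A_{j+1}+(j+2)(j+k)A_{j+2}.$$

By downward induction, each $A_j$ is $e^{\beta^2t}$ times a polynomial. This is the first form in (8).

Otherwise $\alpha=-1/(4T)$ with $T=t+c$. Apply the Appell transformation, writing the solution as $T^{-a}e^{-r^2/(4T)}\,\tilde U(r/T,-1/T)$. Then $\tilde U$ solves (7) and belongs to the case $\alpha=0$. This gives the second form. ∎

### 4.3 Proofs of Theorems 4 and 5

We use one fact about exponential sums. Let

$$G(\tau)=\sum_jR_j(\tau)e^{-w_j\tau}$$

be a finite nonempty sum, with distinct $w_j\in\mathbb C$ and with each $R_j\ne0$ a meromorphic function of $\tau^{-1/2}$ near $\tau=\infty$. Put $w=\min_j\operatorname{Re}w_j$. Then for some real $p$,

$$0<\limsup_{\tau\to\infty}|G(\tau)|\,e^{w\tau}\tau^{-p}<\infty.\tag{10}$$

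Indeed, for the right $p$, the function $Ge^{w\tau}\tau^{-p}$ is a nonzero trigonometric sum plus $o(1)$.

*Proof of Theorem 4.* For even $m$, apply Theorem 1 to the transform (5).

*Odd $m$.* Let $W$ be flat, fix $\tau$, and put $u=\tau W$ and $p=a+b\ge1$. All negative moments of $W$ are finite, since $\Gamma(j)EW^{-j}=\int_0^\infty s^{j-1}L(s)\,ds$.

The large-argument expansion of ${}_1F_1$ [17, §13.7] gives

$$|{}_1F_1(p;a;\zeta)|\le C(1+|\zeta|)^M\max(1,e^{\operatorname{Re}\zeta}).$$

So the Bayes factor extends holomorphically to a function $\mathcal B(x)$ on $\operatorname{Re}x<1$, bounded by a power of $(2+|x|)/\min(1,1-\operatorname{Re}x)$. Consequently

$$g=q^{-p}\,\mathcal B(2-2/q),\qquad q=1-w,$$

is holomorphic and of finite order in the unit disc.

The same expansion holds in a sector around the negative axis, so it may be differentiated there. It shows that $\phi(s)=s^{-p}\,{}_1F_1(p;a;-1/s)$ is $C^\infty$ on $[0,\infty)$, with Taylor coefficients at $0$ equal to

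$$\phi_j=\frac{\Gamma(a)}{\Gamma(-b)}\,\frac{(p)_j\,(b+1)_j}{j!}.$$

Since $b$ is not an integer, $|\phi_j|\ge c\,j!$ for some $c>0$. Each derivative of $\phi$ is bounded on $[0,\infty)$, because $\phi$ is $s^{-p}$ times an entire function of $1/s$. Now

$$s^{-p}\,\mathcal B(-1/s)=E\big[e^{-u}u^{-p}\phi(s/u)\big].$$

By dominated convergence, this function is $C^\infty$ up to $s=0$, with Taylor coefficients $\phi_j\,E[e^{-u}u^{-p-j}]$. Choosing $R$ with $P(u\le R)>0$ bounds the expectation below by $c'R^{-j}$. So the Taylor series diverges.

The substitution $s=q/(2(1-q))$ is analytic and invertible at $0$, and $g=(s/q)^p\,s^{-p}\mathcal B(-1/s)$. Hence the Taylor series of $g$ also diverges. By Lemma 4, $g$ is not elementary, and so neither is the Bayes factor. An elementary function of $(f,\tau)$ restricts to an elementary function of $f$ for generic $\tau$, so the BFF is not elementary either.

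*The case $m=\infty$.* Let $\omega\in\mathbb R^k$ be rotation invariant with $\|\omega\|^2=4W$, let $\omega_1$ be its first coordinate, and put

$$U(r,t)=t^{-a}\,E\exp\Big(-\frac{r^2-2r\omega_1+\|\omega\|^2}{4t}\Big).$$

This is a radial mixture of heat kernels, so it solves (7). It is holomorphic for $r\in\mathbb C$ and $\operatorname{Re}t>0$, and has finite order. Averaging over the direction of $\omega$ shows that

$$U=t^{-a}e^{-y}BF_{10},\qquad\tau=1/t,\quad y=r^2/(4t).$$

Suppose the BFF is elementary. Then Lemma 5 applies. By analytic continuation along a path that avoids the points $t=-c$, the representation (8) holds for all small $t>0$.

Take the constant term in $r$. The terms of the first kind, and those with $c\ne0$, contribute functions holomorphic at $t=0$. A term with $c=0$ contributes $t^{-a}e^{-\mu^2/(4t)}$ times a Laurent polynomial in $t$. Hence $L(\tau)=\tau^{-a}U(0,1/\tau)$ is a sum of the kind considered in (10).

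If $W$ is flat, (10) forces $w>0$. Then for $0<\varepsilon<w$,

$$P(W\le\varepsilon)\le e^{\varepsilon\tau}L(\tau)\to0\qquad(\tau\to\infty),$$

so $W$ is not gapless. ∎

*Proof of Theorem 5.* Here $BF_{10}=\int\exp(\sqrt\tau\,\omega z-\tau\omega^2/2)\,\Pi(d\omega)$. If $\Pi$ has the stated form, then for large $\tau$ each term is a point evaluation or a convergent Gaussian moment. So the BFF is elementary.

Conversely, suppose it is elementary. Put $t=1/(2\tau)$, $r=z/\sqrt\tau$ and

$$U(r,t)=t^{-1/2}e^{-z^2/2}BF_{10}=t^{-1/2}\int e^{-(r-\omega)^2/(4t)}\,\Pi(d\omega).$$

As above, Lemma 5 with $k=1$ gives the representation (8) for small $t>0$. Write $U=U_0+U_1$, where $U_0$ collects the terms with $c=0$. Group those terms by $\mu$, and discard any group that sums to zero. The remainder $U_1$ is holomorphic near $t=0$, and $U_1(r,0)$ has the form $\sum_jP_j(r)\exp(\alpha_jr^2+\beta_jr)$.

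For all but finitely many real $r$, the exponents $(r-\mu)^2/4$ in $U_0$ are distinct and their coefficients are nonzero. Suppose some $\mu$ is not real. Then for such an $r$ near $\operatorname{Re}\mu$, one exponent has negative real part. By (10), $U(r,t)$ is exponentially large along a sequence $t\downarrow0$. This contradicts $0\le U\le t^{-1/2}$.

So every $\mu$ is real. As $t\downarrow0$, it follows that $U(r,t)\to U_1(r,0)$ locally uniformly away from the finitely many points $\mu$. On the other hand, $(4\pi)^{-1/2}U(r,t)\,dr$ converges weakly to $\Pi$. Hence $\Pi$ has density $(4\pi)^{-1/2}U_1(r,0)$ off those points, and its remaining mass consists of atoms at them. ∎
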